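\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}

\title{Upper Bounds on the Shear Viscosity\\ in Inhomogeneous Anisotropic Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study black branes driven by static scalar sources and magnetic fields which are
independent of $p\geq1$ spatial directions and have arbitrary periodic profiles in the
others. We express the spin~1 shear viscosity as the minimum of a functional on the
horizon, and bound it using the Einstein equations. We prove that $\eta_{xz}/s$ is
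strictly below $1/4\pi$ whenever the forcing depends on $z$, with $x$ an unbroken
direction. For a dilaton of mean gradient $\rho$ in gravity with a cosmological constant
we prove $\eta_{xz}/s\leq 8\pi T^2/((p+1)\rho^2)$, at every temperature and for every
modulation. The constant is optimal: the low temperature formulae of Jain, Samanta and
Trivedi are the extreme cases. With $p+1$ replaced by $p$ the bound survives the addition
of further scalars, with any potential, and of magnetic fields. For a modulated magnetic
field of mean $B$ we obtain an upper bound of order $T^2/B$.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro}

Gauge/gravity duality converts questions about transport at strong coupling into
questions about black brane horizons. Its best known result is the
Kovtun--Son--Starinets (KSS) value of the ratio of shear viscosity to entropy density
\cite{PSS,KSS1,KSS2},
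\be
\label{kss}
\frac{\eta}{s}=\frac{1}{4\pi},
\ee
found in isotropic phases described by Einstein gravity.

Anisotropic phases can go below this value. This was shown for a linear axion in
\cite{RS}, a linear dilaton in \cite{JKSST} and a uniform magnetic field in \cite{CFZN}.
Jain, Samanta and Trivedi \cite{JST} brought these cases together. Let $x$ be a direction
along which the forcing preserves boosts, and $z$ a direction singled out by it. If the
force is spatially constant, they showed that
\be
\label{jst}
\frac{\eta_{xz}}{s}=\frac{1}{4\pi}\,\frac{g_{xx}}{g_{zz}}\Big|_{\rm horizon}.
\ee
They evaluated this ratio in several explicit near-horizon geometries, where it vanishes
as a power of $T$. Two questions remain. One, posed in section 5 of \cite{JST}, is what
happens when the force varies in space. The other is whether the viscosity \emph{has} to
be small, since eq.~\eqref{jst} gives no number until the Einstein equations are solved.
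For a varying force these are nonlinear partial differential equations.

Later studies of viscosity with broken translations, e.g.\ \cite{HRS,BP,LXZ}, mostly
use models in which the metric stays homogeneous. The closest to ours is \cite{HRS}.
There a monotonicity argument for an ordinary differential equation gives $\eta/s<1/4\pi$
when the shear mode has positive mass squared, and the law $\eta/s\sim T^2$ is found in
examples. Spontaneous symmetry breaking, studied in \cite{OY,BCELS}, is a different
situation and need not lower the ratio. We know of no earlier bound on $\eta/s$ for
inhomogeneous geometries with forcing of arbitrary strength.

Here we address both questions. The theory is Einstein gravity with scalars and a gauge
field. The sources are independent of $t$ and of $p\geq1$ directions $x_a$, with
$x\equiv x_1$. Their dependence on the remaining directions $y^i$, one of which is $z$, is
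smooth and periodic (up to shift symmetries) and otherwise arbitrary. The precise
assumptions are listed in section~\ref{setup}. The viscosities $\eta_{xi,xj}$ form a
matrix $\eta^{ij}$, and eq.~\eqref{jst} is replaced by
\be
\label{formula}
\frac{\eta^{ij}E_iE_j}{s}=\frac{1}{4\pi}\,\min_{\psi}\,
\Big\langle g_{xx}\,\big|E_i\,dy^i+d\psi\big|^2\Big\rangle_H .
\ee
Here $E_i$ is any constant vector, $\psi$ runs over periodic functions on the horizon, and
the average is weighted by horizon area. We write $\eta_{xz}=\eta^{zz}$.
Eq.~\eqref{formula} is an application of known methods for DC conductivities
\cite{KSS1,IL,DG,BDG}. Our main results are the following bounds on its right hand side.

First, the KSS value is a ceiling. We have $\eta_{xz}/s\leq 1/4\pi$ always, and
\be
\label{res1}
\frac{\eta_{xz}}{s}<\frac{1}{4\pi}
\ee
as soon as a scalar source depends on $z$ or the applied field $F_{ij}$ has a leg along $z$.

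Second, suppose one of the scalars is a free massless dilaton with boundary value
$\phi_0=\rho z+(\text{periodic})$, $\rho\neq0$. Then, whatever the other fields and their
potential,
\be
\label{res2}
\frac{\eta_{xz}}{s}\leq\frac{8\pi T^2}{p\,\rho^2}.
\ee
If the potential is a cosmological constant and there is no magnetic field, this improves to
\be
\label{res3}
\frac{\eta_{xz}}{s}\leq\frac{1}{4\pi}
\left[\frac{\rho^2}{\rho_{\max}^2}+\frac{(p+1)\rho^2}{32\pi^2T^2}\right]^{-1}
<\frac{8\pi T^2}{(p+1)\rho^2},
\qquad \rho_{\max}=\max|\partial\phi_0|.
\ee
The last expression does not depend on the dimension, the period, or the size and shape of
the modulation. For $p=2$ and $p=1$ it equals $8\pi T^2/3\rho^2$ and $4\pi T^2/\rho^2$.
These are exactly the $T\ll\rho$ values found for one and two linear dilatons in
\cite{JKSST,JST}. We show that the constant is optimal in every dimension and for every $p$.

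Third, in five dimensional Einstein--Maxwell theory with a periodic magnetic field along
$x$, of mean $B$,
\be
\label{res4}
s\geq\frac{\pi T|B|}{12G},\qquad
\frac{\sqrt{\det\eta^{ij}}}{s}\leq\frac{3\pi}{\sqrt2}\,\frac{T^2}{|B|}.
\ee

Momentum along $x$ is conserved in all these systems, so $\eta_{xz}$ keeps its usual
meaning. It fixes the drag between two plates separated along $z$ by many periods and
sliding along $x$. The small drag found in \cite{JKSST,JST} therefore does not rely on the
force being uniform.

Variational bounds on holographic conductivities were developed in \cite{Lucas,GLSS,GLS}.
Our trial functions are harmonic functions in the bulk, whose gradients we control with the
Bochner formula and the maximum principle. Comparing a gradient with its value in a model
solution is a classical method for static black holes, see e.g.\ \cite{CS}, and geometric
bounds on holographic energies were obtained in \cite{FHW}. The key new step is a sharp
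estimate of this kind for $g_{tt}/g_{xx}$, eq.~\eqref{Ubound}, which ties the horizon
geometry to the temperature.

Section~\ref{setup} describes the backgrounds and section~\ref{visc} derives
eq.~\eqref{formula}. Section~\ref{general} contains the general argument and proves
eq.~\eqref{res1}. The dilaton and the magnetic field are treated in section~\ref{examples},
and we conclude in section~\ref{concl}. Appendices~\ref{appA}, \ref{appB} and \ref{appC}
deal with the boundary behaviour, the near-horizon expansion and the optimality of the constant.

\section{Brief Description Of The Backgrounds}
\label{setup}

We work in $d+1$ bulk dimensions, with unit AdS radius and action
\be
\label{action}
S=\frac{1}{16\pi G}\int d^{d+1}x\sqrt{-g}\left(R-\frac12\,\mathcal{G}_{IJ}(\Phi)\,
\partial\Phi^I\!\cdot\partial\Phi^J-V(\Phi)-\frac14Z(\Phi)F^2\right),
\ee
where $\mathcal{G}_{IJ}$ is positive definite and $Z>0$. Every model in \cite{JST} is of this
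form. We consider any smooth solution with the following three properties.

(i) The metric is
\be
\label{metric}
ds^2=-N^2dt^2+X^2\sum_{a=1}^p dx_a^2+g_{\cB},
\ee
where $g_{\cB}$ is a Riemannian metric on $\cB=[0,\infty)\times\mathbb{T}^k$, with
$k=d-1-p\geq1$. The torus is one cell of the periodic forcing. It has coordinates $y^i$ and
coordinate volume $\cV$. The functions $N,X,\Phi^I$ and the two-form $F$ live on $\cB$, so
there is no electric field. Scalars may wind around the torus by a shift symmetry of the action.

(ii) $X>0$ everywhere, and $N>0$ except on the inner boundary $\Sigma$ of $\cB$. This is a
regular horizon with surface gravity $\kappa=2\pi T>0$ and induced metric $\gamma_{ij}$. The
Euclidean section $\cM$ is therefore smooth, and the horizon lies in its interior.

(iii) The solution is asymptotically AdS with flat boundary metric. That is, for small $\zeta$,
\be
\label{FG}
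ds^2=\frac{d\zeta^2+g_\zeta}{\zeta^2},\qquad
g_\zeta=-dt^2+dx_a^2+dy_i^2+O(\zeta^\epsilon),
\ee
for some $0<\epsilon<1$. Here and in the usual expansions of the matter fields, the error
estimates are preserved by $\zeta\partial_\zeta$ and $\partial_i$.

No symmetry of $g_{\cB}$ is assumed. The Einstein equations read
\be
\label{einstein}
R_{MN}=-\mu\,g_{MN}+\tau_{MN},
\ee
with
\be
\mu=\frac{\frac14ZF^2-V}{d-1},\qquad
\tau_{MN}=\frac12\mathcal{G}_{IJ}\partial_M\Phi^I\partial_N\Phi^J+\frac12ZF_{MP}F_N{}^P .
\ee
The tensor $\tau$ has no $t$ or $x_a$ components and is positive semidefinite on $\cB$. These
two facts express the residual boost symmetry and the null energy condition. Define
\be
\nu=\log N,\qquad \xi=\log X,\qquad f=\frac NX,\qquad b=\log f,\qquad n=p+1 .
\ee
With $\Box$ the Laplacian of $\cM$, the $tt$ and $xx$ components of eq.~\eqref{einstein} give
\be
\label{boxes}
\Box\nu=\Box\xi=\mu,\qquad\Box b=0 .
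\ee
The harmonic function $b$ tends to $-\infty$ at the horizon and to $0$ at the boundary.
Hence $b<0$, and $0\leq f<1$.

It is useful to keep in mind the low temperature solutions of \cite{JKSST,JST}. There
$V=-d(d-1)$, $F=0$, $\mu=d$, and each direction $y^i$ carries a linear dilaton. The
near-horizon region is a black brane in $AdS_{n+1}\times R^k$, for which
\be
\label{model}
X^2(1-f^2)^{2/n}=\frac{4\kappa^2}{nd},\qquad
\frac{|\nabla b|^2}{\sinh^2b}=nd,\qquad|\nabla\phi|^2=2d .
\ee
These combinations suggest which quantities to estimate in general.

\section{The Calculation Of Viscosity}
\label{visc}

We turn on the boundary metric perturbation $h_{xi}=-E_it$. The viscosity is defined by the
stationary linear response $\overline{T^{xi}}=\eta^{ij}E_j$, with contact terms dropped, where
the bar is the average over a cell. This is the zero frequency limit in the Kubo formula.

The argument of \cite{JST} uses a Kaluza--Klein reduction along $z$, and needs the force to be
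constant so that the modes do not mix. We reduce along $x$ instead, as in \cite{KSS1}, and then
follow \cite{IL,DG}. The $x$-independent perturbations that are odd under $x\to-x$ decouple from
the even ones. They are a one-form $\cA$ and a scalar $a$, introduced by
\be
dx\to dx+\cA,\qquad A\to A+a\,(dx+\cA).
\ee
With $\cF=d\cA$, their quadratic action is
\be
S_2=-\frac{1}{16\pi G}\int\sqrt{-g}\left(\frac14X^2\cF^2+\frac12Za\,F^{MN}\cF_{MN}
+\frac{Z}{2X^2}(\partial a)^2\right).
\ee
The equation for $\cA$ is
\be
\label{maxwell}
\partial_M\big(\sqrt{-g}\,\Pi^{MN}\big)=0,\qquad\Pi^{MN}=X^2\cF^{MN}+ZaF^{MN}.
\ee
At the boundary $\cA\to-tE_i\,dy^i$ and $a$ has no source. In the stationary state $\cF$ and $a$
are invariant under $\partial_t$ and regular on the future horizon.

Take ingoing coordinates $(v,u,y^i)$, with $\partial_v=\partial_t$ and the horizon at $u=0$, where
$g^{uv}=1$ and $g^{uu}=g^{ui}=0$. The momentum conjugate to $\cA_i$ is
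\be
J^i=-\frac{\sqrt{-g}}{16\pi G}\,\Pi^{ui},
\ee
and its boundary value gives $T^{xi}$. Counterterms depend on $\cA$ only through $\cF$, so they add
total derivatives which do not affect the average. Since $\Pi^{MN}$ does not depend on $v$, the $u$
and $i$ components of eq.~\eqref{maxwell} give
\be
\label{cons}
\partial_iJ^i=0,\qquad\partial_u\overline{J^i}=0 .
\ee
We may therefore evaluate $\overline{J^i}$ at the horizon.

The one-form $\cE_M=\cF_{Mv}$ is closed, by stationarity and $d\cF=0$. Its periods are fixed at the
boundary, so on $\Sigma$ it equals $E_i\,dy^i+d\psi$ with $\psi$ periodic. Since $F_{vj}=0$, the field
$a$ drops out at the horizon, and
\be
J^i\big|_{u=0}=\frac{1}{16\pi G}\sqrt\gamma\,X^{p+2}\gamma^{ij}(E_j+\partial_j\psi).
\ee
The first of eqs.~\eqref{cons} is then the condition that $\psi$ minimise
$\int\sqrt\gamma\,X^{p+2}|E+d\psi|^2$. It also implies $\overline{J^i\partial_i\psi}=0$. Thus
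\be
\label{etas}
\eta^{ij}E_iE_j=\frac{1}{16\pi G\cV}\min_\psi\int_\Sigma\sqrt\gamma\,X^{p+2}|E+d\psi|^2,
\qquad s=\frac{1}{4G\cV}\int_\Sigma\sqrt\gamma\,X^p .
\ee
The ratio of these two expressions is eq.~\eqref{formula}.

On a homogeneous horizon $\psi$ is constant and we recover eq.~\eqref{jst}. For stripes, $k=1$,
the minimum is explicit:
\be
\frac{\eta_{xz}}{s}=\frac{1}{4\pi}
\Big(\,\overline{X^p\sqrt{\gamma_{zz}}}\;\;\overline{X^{-p-2}\sqrt{\gamma_{zz}}}\,\Big)^{-1}.
\ee
What we need below is the following consequence of eq.~\eqref{formula}. If $w$ is any function on
the covering space of $\cB$ with $w-E_iy^i$ periodic, then
\be
\label{trial}
\frac{\eta^{ij}E_iE_j}{s}\leq\frac{1}{4\pi}\max_\Sigma X^2|\nabla w|^2 .
\ee

\section{The General Argument}
\label{general}

\subsection{An Inequality For Harmonic Functions}

Let $w$ satisfy $\Box w=0$ and be independent of $t$ and $x_a$. Let $h$ be any function on $\cB$.
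At points where $\nabla w\neq0$ define
\be
Q=X^2e^{2h}|\nabla w|^2,\qquad\ell=\log Q,\qquad e^M=\frac{\nabla^Mw}{|\nabla w|},\qquad
H_{MN}=\frac{\nabla_M\nabla_Nw}{|\nabla w|}.
\ee
A subscript $e$ on a function denotes its derivative along $e$. We work on $\cM$, for the moment
away from the horizon.

The Bochner formula $\frac12\Box|\nabla w|^2=|\nabla\nabla w|^2+R_{MN}\nabla^Mw\nabla^Nw$, together
with $\frac12\nabla_M\log|\nabla w|^2=H_{MN}e^N$, gives
\be
\frac12\Box\log|\nabla w|^2=R_{ee}+|H|^2-2|He|^2=R_{ee}+|H'|^2-H_{ee}^2 ,
\ee
where $H'$ is the restriction of $H$ to the directions orthogonal to $e$. In an orthonormal frame
$H'$ has the diagonal entry $\nu_e$ along Euclidean time and $\xi_e$ along each $x_a$. So
$|H'|^2\geq\nu_e^2+p\,\xi_e^2$. Differentiating $\ell$ along $e$ gives
$H_{ee}=\frac12\ell_e-\xi_e-h_e$. Finally $R_{ee}+\Box\xi=\tau_{ee}$, by eqs.~\eqref{einstein} and
\eqref{boxes}, so that $\mu$ cancels. Collecting terms,
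\be
\label{master}
\cD\ell\ \geq\ \tau_{ee}+\Box h+\nu_e^2+p\,\xi_e^2-(\xi_e+h_e)^2,
\ee
where
\be
\cD\ell\equiv\frac12\Box\ell-\Big(\xi_e+h_e-\frac14\ell_e\Big)\ell_e .
\ee

Now suppose $h$ is a function of $b$. Then $\Box h=h''|\nabla b|^2$ and $h_e=h'b_e$. With
$\nu_e=\xi_e+b_e$, the last three terms in eq.~\eqref{master} are
$p\,\xi_e^2+2(1-h')b_e\xi_e+(1-h'^2)b_e^2$. Minimising over $\xi_e$ gives
\be
\label{masterb}
\cD\ell\ \geq\ \tau_{ee}+h''|\nabla b|^2+\frac1p(1-h')(p-1+nh')\,b_e^2 .
\ee

We will use two standard facts. At an interior maximum of $Q$ one has $\cD\ell\leq0$. And if
$\cD\ell\geq0$ near such a maximum, then $Q$ is constant near it. The latter is the strong maximum
principle (\cite{GT}, Theorem 3.5), with the bracket in $\cD\ell$ regarded as a given, locally bounded
coefficient. When $w$ and $h$ are smooth on $\cM$, any inequality for $\cD\ell$ with a continuous
right hand side extends to the horizon by continuity.

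\subsection{The KSS Value As An Upper Bound}
\label{ceiling}

Let $E\neq0$. In appendix~\ref{appA} we construct the harmonic function $w$ which is smooth on $\cM$
and approaches $E_iy^i$ at the boundary. For it, $Q=X^2|\nabla w|^2\to|E|^2$ at the boundary. With
$h=0$, eq.~\eqref{master} gives
\be
\cD\ell\ \geq\ \tau_{ee}+\nu_e^2+(p-1)\xi_e^2\ \geq\ \tau_{ee}\ \geq\ 0 .
\ee
If $Q\geq|E|^2$ at some point of $\cM$, then $Q$ attains its supremum. The set where it does so is
closed, and is open by the strong maximum principle. Hence either $Q<|E|^2$ throughout $\cM$, or
$Q\equiv|E|^2$. In both cases eq.~\eqref{trial} gives
\be
\eta^{ij}E_iE_j\leq\frac{s}{4\pi}|E|^2 ,
\ee
and in the first case the inequality is strict.

In the second case $\cD\ell=0$, so $\tau_{ee}=0$ everywhere. In terms of $\cY^M=X^2\nabla^Mw$ this says
\be
\cY^M\partial_M\Phi^I=0,\qquad\cY^MF_{MN}=0 .
\ee
Near the boundary $\cY^i=E^i+O(\zeta^\epsilon)$ and $\cY^\zeta=O(\zeta^{1+\epsilon})$, see
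appendix~\ref{appA}. The leading terms of these equations then state that every scalar source is
constant along $E$, and that the applied field obeys $E^iF_{ij}=0$. Taking $E$ along $z$ proves
eq.~\eqref{res1}.

\subsection{Bounds In Terms Of The Temperature}
\label{temp}

Guided by eq.~\eqref{model}, define
\be
q=X^2(1-f^2)^{2/n},\qquad
P=\frac{|\nabla b|^2}{\sinh^2b}=\frac{4|\nabla f|^2}{(1-f^2)^2}.
\ee
Both are smooth on $\cM$. On the horizon $q=X^2$ and $|\nabla f|=\kappa/X$, so $qP=4\kappa^2$ there.
At the boundary $q\to0$ and $P$ stays bounded, as shown in appendix~\ref{appA}. We claim that everywhere
\be
\label{Ubound}
qP\leq4\kappa^2 .
\ee

Put $\sigma=f^2/(1-f^2)$. With primes denoting $d/db$,
\be
\label{sigma}
\big(\log(1-f^2)\big)'=-2\sigma,\qquad\sigma'=2\sigma(1+\sigma),\qquad
P=4\sigma(1+\sigma)|\nabla b|^2 .
\ee
Away from the horizon, $qP$ is the function $Q$ for the choice
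\be
w=b,\qquad h=\log2+b-\frac pn\log(1-f^2).
\ee
Here $b_e=|\nabla b|$, and
\be
h'=1+\frac{2p}{n}\sigma,\qquad h''=\frac{4p}{n}\sigma(1+\sigma),\qquad
\frac1p(1-h')(p-1+nh')=-\frac{4p}{n}\sigma(1+\sigma).
\ee
The last two terms in eq.~\eqref{masterb} cancel exactly, leaving $\cD\ell\geq\tau_{ee}\geq0$. If $qP$
exceeded $4\kappa^2$ somewhere, it would have a maximum outside the horizon. It would then be constant,
which contradicts its limiting values. This proves eq.~\eqref{Ubound}. No property of the potential $V$
was used.

A bound on the horizon metric follows when $\mu\geq\mu_0$ for a constant $\mu_0>0$. From
eqs.~\eqref{boxes} and \eqref{sigma},
\be
\Box\log q=2\mu-\frac2nP .
\ee
The function $q$ is positive and vanishes at the boundary, so it has a maximum on $\cM$. At that point
$P\geq n\mu_0$, and eq.~\eqref{Ubound} gives $q\leq4\kappa^2/(n\mu_0)$. In particular
\be
\label{Xbound}
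X^2\leq\frac{4\kappa^2}{n\mu_0}\qquad\text{at every point of the horizon.}
\ee
The geometries in eq.~\eqref{model} saturate both eq.~\eqref{Ubound} and eq.~\eqref{Xbound}.

\section{Parametrically Small Viscosity With Modulated Forcing}
\label{examples}

\subsection{The Dilaton System}
\label{dil}

Let $\phi$ be a scalar that enters eq.~\eqref{action} only through $-\frac12(\partial\phi)^2$, with
boundary value $\phi_0=\rho z+(\text{periodic})$. It is harmonic, so we may take $w=\phi$ in
section~\ref{general}. For this choice
\be
\tau_{ee}\geq\frac12|\nabla\phi|^2 .
\ee
It is also a trial function in eq.~\eqref{trial}, which gives
\be
\label{trialphi}
\frac{\eta_{xz}}{s}\leq\frac{1}{4\pi\rho^2}\max_\Sigma X^2|\nabla\phi|^2 .
\ee
At the boundary $X^2|\nabla\phi|^2\to|\partial\phi_0|^2$, see appendix~\ref{appA}.

We first allow any other matter of the type in eq.~\eqref{action}. Take $h=\frac1n\log(1-f^2)$, so that
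$Q=q|\nabla\phi|^2$. Then $h'=-2\sigma/n$, and
\be
h''|\nabla b|^2=-\frac Pn,\qquad(1-h')(p-1+nh')=p-1-\frac4n\sigma(1+\sigma).
\ee
Since $b_e^2\leq|\nabla b|^2$, eq.~\eqref{masterb} gives
\be
\cD\ell\ \geq\ \frac12|\nabla\phi|^2-\frac Pn-\frac{P}{np}=\frac12|\nabla\phi|^2-\frac Pp .
\ee
Now $Q$ tends to zero at the boundary and is not identically zero, so it has a positive maximum on $\cM$.
There $|\nabla\phi|^2\leq2P/p$. By eq.~\eqref{Ubound}, $Q\leq2qP/p\leq8\kappa^2/p$ at that point, and hence
everywhere. On the horizon this reads
\be
X^2|\nabla\phi|^2\leq\frac{32\pi^2T^2}{p}.
\ee
Substituting in eq.~\eqref{trialphi} proves eq.~\eqref{res2}.

Next take $V=-d(d-1)$ and $F=0$, so that $\mu=d$. Other scalars, such as more dilatons or an
axion--dilaton pair, may still be present with arbitrary sources. Choose
\be
e^{2h}=1+\frac{c}{X^2},\qquad c=\frac{\rho_{\max}^2}{2d},\qquad Q=(X^2+c)|\nabla\phi|^2 ,
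\ee
and set $\theta=c/(X^2+c)$, which lies between $0$ and $1$. Then
\be
\Box h=-\theta d+2\theta(1-\theta)|\nabla\xi|^2\geq-\theta d,\qquad\xi_e+h_e=(1-\theta)\xi_e .
\ee
The quadratic terms in eq.~\eqref{master} therefore have a non-negative sum, and
\be
\cD\ell\ \geq\ \frac12|\nabla\phi|^2-\theta d .
\ee
At an interior maximum of $Q$ this gives $Q\leq2dc=\rho_{\max}^2$. At the boundary
$Q\to|\partial\phi_0|^2\leq\rho_{\max}^2$. So $Q\leq\rho_{\max}^2$ everywhere. Combining this with
eq.~\eqref{Xbound} for $\mu_0=d$, we find on the horizon
\be
X^2|\nabla\phi|^2\leq\left[\frac{1}{\rho_{\max}^2}+\frac{1}{2dX^2}\right]^{-1}
\leq\left[\frac{1}{\rho_{\max}^2}+\frac{n}{32\pi^2T^2}\right]^{-1}.
\ee
Eq.~\eqref{res3} now follows from eq.~\eqref{trialphi}.

If $\phi_0$ itself is linear then $\rho_{\max}=\rho$, and the result is
\be
\frac{\eta_{xz}}{s}\leq\frac{1}{4\pi}\,\frac{1}{1+(p+1)\rho^2/(32\pi^2T^2)} .
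\ee
This joins the KSS value at high temperature to the formulae of \cite{JKSST,JST} at low temperature.
Appendix~\ref{appC} exhibits, for every $d$ and $p$, solutions for which $\rho^2\eta_{xz}/(sT^2)$ comes
arbitrarily close to $8\pi/(p+1)$. The constant in eq.~\eqref{res3} therefore cannot be lowered.

\subsection{Viscosity In A Modulated Magnetic Field}
\label{mag}

Now take $d=4$, $p=1$, $V=-12$, $Z=1$ and no scalars, which is the normalisation of \cite{JST}. The applied
field $F_{yz}$ is any periodic function of $y$ and $z$, with mean $B\neq0$. On the two-torus $\Sigma$ write
$F=B_H\,dA$, where $dA=\sqrt\gamma\,dy\,dz$. Since $dF=0$, we have $\int_\Sigma B_H\,dA=B\cV$.

We first bound the entropy from below. Eq.~\eqref{Ubound} is an equality on the horizon, so the second normal
derivative of $qP$ there cannot be positive. Appendix~\ref{appB} shows that this condition is
\be
\label{hor}
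\frac{\kappa^2}{X^2}+\frac{B_H^2}{4}\leq6+K-2\Delta\xi-3|D\xi|^2 ,
\ee
where $K$, $D$ and $\Delta$ are the Gauss curvature, gradient and Laplacian of $\gamma_{ij}$. We average over
$\Sigma$ with the measure $dA$, and denote this average by $\langle\cdot\rangle$. As in the area inequalities of
\cite{Gibbons,Woolgar}, the curvature term is removed by the Gauss--Bonnet theorem. Thus
\be
\kappa\,\langle X^{-2}\rangle^{1/2}\langle B_H^2\rangle^{1/2}
\leq\kappa^2\langle X^{-2}\rangle+\frac14\langle B_H^2\rangle\leq6 .
\ee
By convexity $\langle X\rangle\geq\langle X^{-2}\rangle^{-1/2}$ and
$\langle B_H^2\rangle^{1/2}\geq|\langle B_H\rangle|$. Hence $\langle X\rangle\geq\kappa|\langle B_H\rangle|/6$, and
\be
\label{sbound}
s=\frac{1}{4G\cV}\int_\Sigma X\,dA\ \geq\ \frac{\kappa|B|}{24G}=\frac{\pi T|B|}{12G}.
\ee

We next bound the viscosity from above. Here $\mu=4+F^2/12\geq4$, so eq.~\eqref{Xbound} gives
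$X^2\leq\kappa^2/2$ on the horizon. By eq.~\eqref{etas},
\be
\eta^{ij}E_iE_j\leq\frac{(\kappa^2/2)^{3/2}}{16\pi G}\,C^{ij}E_iE_j,\qquad
C^{ij}E_iE_j=\frac1\cV\min_\psi\int_\Sigma|E+d\psi|^2\,dA .
\ee
The minimiser is the harmonic one-form $\omega$ with periods $E$, and the minimum is $\int\omega\wedge*\omega$.
The Hodge star acts on these periods as a real $2\times2$ matrix with square $-1$, and hence with determinant $1$.
The matrix $C$ is its product with $\epsilon^{ij}$, up to a sign. So $\det C=1$, and
\be
\sqrt{\det\eta^{ij}}\leq\frac{\pi^2T^3}{4\sqrt2\,G}.
\ee
Dividing by eq.~\eqref{sbound} proves eq.~\eqref{res4}. If the solution has square or hexagonal symmetry, then
$\eta^{ij}=\eta_\perp\delta^{ij}$ and the bound applies directly to $\eta_\perp$.

For a uniform field and $T^2\ll|B|$, the near-horizon region is a black brane in $AdS_3\times R^2$ \cite{DK,JST}.
It has $X^2=\kappa^2/3$ on the horizon and $B_H^2=12$, and saturates eq.~\eqref{sbound}. Its viscosity is
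$\eta_\perp/s=2\pi T^2/(\sqrt3|B|)$. So eq.~\eqref{res4} has the right dependence on $T$ and $B$, with a coefficient
larger than this value by a factor $(3/2)^{3/2}$.

\section{Conclusion}
\label{concl}

The smallness of the spin~1 viscosity found in \cite{JST} does not depend on a constant force or on special
near-horizon geometries. For the backgrounds of section~\ref{setup}, any forcing along $z$ pushes $\eta_{xz}/s$
below $1/4\pi$. A dilaton gradient or a magnetic field with non-zero mean makes the ratio vanish at least as fast as
$T^2$, however strongly it is modulated. For dilatons with a cosmological constant, the known homogeneous solutions
give the largest possible coefficient of $T^2/\rho^2$. The bounds hold on every branch of solutions of the assumed
form, so they do not require us to know which branch is stable.

Several questions remain open. We do not know whether the constant in eq.~\eqref{res2}, or in the viscosity bound of
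eq.~\eqref{res4}, is optimal. The axion--dilaton systems of \cite{JST} obey eq.~\eqref{res1}, but we have not extended
their fractional powers of $T$ to modulated sources. Electric fields are excluded, since for them $\tau$ is not positive
and $b$ is not harmonic. Finally, our results bound $\eta/s$ only from above. A lower bound of order $T^2$ was
suggested in \cite{HRS}. If it holds for the systems of section~\ref{examples}, our results show that they saturate
its power of $T$.

\appendix

\section{Behaviour near the boundary}
\label{appA}

From eq.~\eqref{FG}, for $0<\lambda<d$,
\be
\label{barrier}
\Box\zeta^\lambda=-\lambda(d-\lambda)\,\zeta^\lambda\big(1+O(\zeta^\epsilon)\big).
\ee
Fix $\zeta_0$ so that the last factor exceeds $1/2$ for $\zeta\leq\zeta_0$. Define $\Theta=C\zeta^\lambda$ in this region.
In the rest of $\cM$, which is compact once the $x_a$ are identified periodically, define
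$\Theta=C\zeta_0^\lambda+\Theta_0$, where $\Box\Theta_0=-1$ and $\Theta_0=0$ at $\zeta_0$. For large $C$ the kink at
$\zeta_0$ is concave, so $\Theta$ is a positive strict supersolution on all of $\cM$.

Let $j$ be a smooth source which, together with its gradient, is $O(\zeta^\lambda)$. Solve $\Box\chi=j$ with $\chi=0$ on
the cutoff surface $\zeta=\delta$. These solutions are bounded by a fixed multiple of $\Theta$, so as $\delta\to0$ a
subsequence converges to a solution with $\chi=O(\zeta^\lambda)$. By the maximum principle it is the only solution
vanishing at the boundary. Unit balls near the boundary have uniformly bounded geometry on the covering space, so interior
elliptic estimates \cite{GT} also give $|\nabla\chi|=O(\zeta^\lambda)$.

We apply this twice, noting that $d\geq3$. First, extend $E_iy^i$ smoothly into $\cM$ with the same periods. Its Laplacian is
$O(\zeta^{2+\epsilon})$. So there is a harmonic function $w=E_iy^i+\chi$ with $|\nabla\chi|=O(\zeta^{2+\epsilon})$. As
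$X\zeta\to1$, this gives the limits of $X^2|\nabla w|^2$ and $\cY^M$ used in section~\ref{ceiling}. Second,
$\Box\phi_0=O(\zeta^2)$ for a smooth profile $\phi_0(y)$. So $|\nabla(\phi-\phi_0)|=O(\zeta^2)$ and
$X^2|\nabla\phi|^2\to|\partial\phi_0|^2$.

Finally, $-b$ is positive and harmonic, and vanishes at the boundary. Comparison with eq.~\eqref{barrier} gives
$b=O(\zeta^\lambda)$ for every $\lambda<d$. Harnack's inequality and the interior gradient estimate give
$|\nabla b|\leq{\rm const}\,|b|$ near the boundary, so $P$ is bounded. Since $n=d-k<d$, we can choose $\lambda>n$. Then
$q=O(\zeta^{2\lambda/n-2})\to0$.

\section{Expansion near the horizon}
\label{appB}

We derive eq.~\eqref{hor}, with $n=2$. Let $r$ be the proper distance from the horizon, so that
$g_{\cB}=dr^2+\gamma_{ij}(r,y)dy^idy^j$. Smoothness of $\cM$ gives $F_{ri}=O(r)$ and
\be
N=\kappa r(1+N_2r^2+\dots),\qquad\xi=\xi|_\Sigma+X_2r^2+\dots,\qquad
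\log\sqrt\gamma=\log\sqrt\gamma\,|_\Sigma+\Gamma_2r^2+\dots
\ee
Write $L=\Delta\xi+|D\xi|^2$ on $\Sigma$. There $\mu=4+B_H^2/6$ and $\gamma^{ij}\tau_{ij}=B_H^2$. At $r=0$ the $tt$
equation, the $xx$ equation and the trace of the $ij$ equations are
\be
\label{horeq}
6N_2+2X_2+2\Gamma_2=\mu,\qquad4X_2+L=\mu,\qquad2K-L-4\Gamma_2=-2\mu+B_H^2 .
\ee
We also have $f=(\kappa r/X|_\Sigma)\big(1+(N_2-X_2)r^2+\dots\big)$, and therefore
\be
\frac{qP}{4\kappa^2}=\frac{X^2|\nabla f|^2}{\kappa^2(1-f^2)}
=1+r^2\left(6N_2-4X_2+|D\xi|^2+\frac{\kappa^2}{X^2}\right)+\dots
\ee
By eq.~\eqref{Ubound} the bracket is not positive. Eqs.~\eqref{horeq} give
\be
6N_2-4X_2=-\frac32\mu+\frac12B_H^2-K+2L=-6+\frac14B_H^2-K+2L ,
\ee
and eq.~\eqref{hor} follows.

\section{Optimality of the constant}
\label{appC}

Take $V=-d(d-1)$ and $k$ dilatons $\phi^i=\rho\,y^i$, with $g_{\cB}=dr^2+Y(r)^2dy_i^2$. For $d=4$ these are the
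solutions studied numerically in \cite{JKSST,JST}. The following argument needs no numerical input. Put $W=NX^pY^k$ and
$\beta=\rho^2/Y^2$. With primes now denoting $d/dr$, the Einstein equations are
\be
(W\nu')'=(W\xi')'=d\,W,\qquad\Big(W\frac{Y'}{Y}\Big)'=\Big(d-\frac\beta2\Big)W,
\ee
and they imply $W''=(d^2-k\beta/2)W$. The $rr$ equation follows from the Bianchi identity and regularity at the horizon.

Start from a regular horizon at $r=0$ with $\beta=\beta_H\in(0,2d)$. Then $Y$ increases and $\beta$ decreases, so
\be
\label{sturm}
m^2\leq\frac{W''}{W}\leq d^2,\qquad m^2=d^2-kd=nd .
\ee
The solution therefore exists for all $r$, and $Y'/Y$ is bounded below by a positive constant at large $r$. It follows that
$\beta\to0$, $W'/W\to d$ and $\nu',\xi',Y'/Y\to1$, all exponentially fast. After constant rescalings of the coordinates, which
do not change $\beta$, eq.~\eqref{FG} holds with $\zeta=e^{-r}$.

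Let $X_H$ be the horizon value of $X$. We have $b'=W'(0)/W$ and $b(\infty)=0$, while $e^b\simeq\kappa r/X_H$ at small $r$. Hence
\be
\log\frac{\kappa}{X_H}=\log\frac m2+\int_0^\infty\left(\frac{m}{\sinh mr}-\frac{W'(0)}{W}\right)dr .
\ee
By eq.~\eqref{sturm} the integrand lies between $0$ and the integrable function $m/\sinh mr-d/\sinh(d\,r)$. It tends to zero
pointwise as $\beta_H\to2d$, because in that limit $Y$ is constant and $W\propto\sinh mr$. By dominated convergence
$X_H^2/\kappa^2\to4/(nd)$. Eq.~\eqref{jst} then gives
\be
\frac{\rho^2}{T^2}\,\frac{\eta_{xz}}{s}=\frac{X_H^2\,\beta_H}{4\pi T^2}\ \longrightarrow\ \frac{8\pi}{p+1}.
\ee

\end{document}
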